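# A Radon–Nikodým compact space of weight 𝔟 with a non-Radon–Nikodým image, in ZFC

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct in ZFC a separable Radon–Nikodým compact space of weight $\mathfrak b$ with a continuous image that is not even weakly Radon–Nikodým. By a theorem of Avilés, no smaller weight is possible. This answers a question of Avilés and Koszmider and a question of Martínez-Celis and Morawski. The image is the union of two Radon–Nikodým compact subspaces, so the example also solves the union problem for this class in the negative.

## 1. Introduction

All spaces are Hausdorff. A compact space is *Radon–Nikodým* (RN) if it is homeomorphic to a weak\* compact subset of a dual Banach space with the Radon–Nikodým property. Namioka [N] proved that $K$ is RN if and only if some lower semicontinuous metric $d$ *fragments* $K$. This means that every nonempty subset of $K$ has nonempty relatively open subsets of arbitrarily small $d$-diameter.

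A compact space is *weakly Radon–Nikodým* (WRN) if it is homeomorphic to a weak\* compact subset of $E^*$ for a Banach space $E$ containing no copy of $\ell_1$ [GM]. Every RN compact space is WRN. Both classes are closed under closed subspaces and finite topological sums.

As usual, $\mathfrak b$ is the least size of a subset of $\omega^\omega$ that is unbounded under eventual domination $\le^*$.

### Previous results

Namioka asked whether continuous images of RN compacta are RN. The best previous results on this problem and on the size of counterexamples are the following.

* Avilés [A] proved that if $K$ is a continuous image of an RN compact space and $w(K)<\mathfrak b$, then $K$ is RN.
* Avilés and Koszmider [AK] constructed in ZFC an RN compact space of weight $\mathfrak c$ with a non-RN continuous image. They asked whether $\mathfrak b$ is the optimal weight of a counterexample.
* Martínez-Cervantes [MC] modified their construction so that the image is not WRN. This does not lower the weight.
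* Martínez-Celis and Morawski [MM] obtained an RN compact space of weight $\aleph_1$ with a non-RN image, assuming $\diamondsuit(\mathrm{non}(\mathcal M))$. They showed that their method cannot give weight below $\mathrm{non}(\mathcal M)$. They asked whether an example of weight $\aleph_1$ is consistent with $\mathrm{non}(\mathcal M)>\aleph_1$ [MM, Question 1].

A special case of Namioka's problem asks whether a compact space that is the union of two closed RN subspaces must be RN. Matoušková and Stegall [MS] proved this under extra hypotheses, for example when the intersection is metrizable, scattered or $G_\delta$. The general case is left open in [AK], and I know of no earlier counterexample of any weight.

### New results

**Theorem A (ZFC).** *There is a separable compact space $K$ of weight $\mathfrak b$ such that:*

1. *$K$ is the union of two closed copies of a separable RN compact space $H$ of weight $\mathfrak b$. In particular, $K$ is an at most two-to-one continuous image of the RN compact space $H\times\{0,1\}$.*
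2. *$K$ is a continuous image of a separable zero-dimensional RN compact space of weight $\mathfrak b$.*
3. *$K$ is not WRN, and hence not RN.*

Together with Avilés' theorem, this determines all possible weights.

**Corollary B (ZFC).** *For an infinite cardinal $\kappa$, the following are equivalent.*

* (a) *$\kappa\ge\mathfrak b$.*
* (b) *Some RN compact space of weight $\kappa$ has a continuous image that is not RN.*
* (c) *Some RN compact space of weight $\kappa$ has a continuous image that is not WRN.*
* (d) *Some non-RN compact space of weight $\kappa$ is the union of two closed RN subspaces.*

So $\mathfrak b$ is the optimal weight, which answers the question in [AK]. In particular, an example of weight $\aleph_1$ exists **if and only if** $\mathfrak b=\aleph_1$. This contains the main theorem of [MM], because $\diamondsuit(\mathrm{non}(\mathcal M))$ implies $\mathfrak b\le\mathrm{non}(\mathcal M)=\aleph_1$. It also answers [MM, Question 1] positively, because $\mathfrak b=\aleph_1<\mathrm{non}(\mathcal M)$ in the random model [B].

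### Method

Two ideas come from [AK]. We place metrizable fibres over the space of an almost disjoint family, and we reach a contradiction by taking $2^n$ steps of cost $4^{-n}$.

There are two new ingredients. The first is a ZFC almost disjoint family of size $\mathfrak b$ on $\omega_1$, which replaces the guessing principles (Section 2). The second is a twisted gluing of two RN spaces (Section 3). A commutator argument shows that the glued space is not WRN (Section 4). This argument only requires exceeding a given function infinitely often, whereas the constructions in [AK] and [MM] have to guess its values exactly.

## 2. An almost disjoint family on $\omega_1$

**Theorem 2.1.** *There are a set $B$ of size $\mathfrak b$, countably infinite sets $C_b\subseteq\omega_1$, and strictly increasing functions $k_b\in\omega^\omega$, for $b\in B$, such that:*

1. *$C_b\cap C_{b'}$ is finite whenever $b\ne b'$.*
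2. *For every sequence $(Y_n)_{n\in\omega}$ of uncountable subsets of $\omega_1$ and every $g\in\omega^\omega$, there is $b\in B$ such that $k_b\not\le^*g$ and $C_b\cap Y_n$ is infinite for every $n$.*

The cardinal $\mathfrak b$ is regular and uncountable. Fix an unbounded sequence $(f_\xi)_{\xi<\mathfrak b}$ of strictly increasing functions in $\omega^\omega$ such that $f_\zeta<^*f_\xi$ whenever $\zeta<\xi$ (see [B]). It has the following standard property.

> **(U)** If $I\subseteq\omega$ is infinite and $g:I\to\omega$, then for all sufficiently large $\xi<\mathfrak b$ there are infinitely many $m\in I$ with $f_\xi(m)>g(m)$.

Indeed, let $m(n)$ be the least element of $I$ that is at least $n$. For all sufficiently large $\xi$ we have $f_\xi(n)>g(m(n))$ for infinitely many $n$, and $f_\xi(m(n))\ge f_\xi(n)$.

A set in a topological space is *crowded* if it is nonempty and has no relatively isolated points. The first lemma is a variant of Todorcevic's oscillation method [T].

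**Lemma 2.2.** *Let $D$ be a countable metrizable space. There are maps $c_\rho:D\to\omega^{<\omega}$, for $\rho<\mathfrak b$, with the following property. If $P\subseteq D$ is crowded, then for all sufficiently large $\rho$ the set $P\cap c_\rho^{-1}(t)$ is infinite for every $t\in\omega^{<\omega}$.*

*Proof.* The space of finite subsets of $\omega$, with the topology inherited from $2^\omega$, is homeomorphic to $\mathbb Q$ by Sierpiński's theorem. It therefore contains a copy of every countable metrizable space, and we may assume that it equals $D$.

For $s\in D$, let $o_\rho(s)$ be the number of pairs $l<l'$ of consecutive elements of $s$ with $l'>f_\rho(l)$. Fix a surjection $\nu:\omega\to\omega^{<\omega}$ with all fibres infinite, and put $c_\rho=\nu\circ o_\rho$.

Let $P$ be crowded, and let $s\in P$ be nonempty. Since $s$ is not isolated in $P$, there are an infinite set $I_s$ of integers above $\max s$ and finite sets $u_{s,m}$, for $m\in I_s$, such that
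$$\min u_{s,m}=m\qquad\text{and}\qquad s\cup u_{s,m}\in P .$$
By (U) and the countability of $P$, every sufficiently large $\rho$ has the following property: for each nonempty $s\in P$, there are infinitely many $m\in I_s$ with $f_\rho(m)>\max u_{s,m}$.

Fix such a $\rho$. Given a nonempty $s\in P$, choose such an $m$ with $m>f_\rho(\max s)$. The pair $\max s<m$ is counted in $o_\rho(s\cup u_{s,m})$. No pair $l<l'$ inside $u_{s,m}$ is counted, since $l'<f_\rho(m)\le f_\rho(l)$. Hence
$$o_\rho(s\cup u_{s,m})=o_\rho(s)+1.$$
By induction, $o_\rho[P]$ contains a final segment of $\omega$. The lemma follows from the choice of $\nu$. ∎

Give $\omega_1$ a separable metrizable topology by injecting it into $\mathbb R$. For subsets of $\omega_1$, "crowded" refers to this topology, while "club" and intervals refer to the ordinal order.

Let $0<\alpha<\omega_1$ be a limit ordinal. Call $Y\subseteq\omega_1$ *rich at $\alpha$* if for every $\gamma<\alpha$ there is $\gamma'<\alpha$ such that $Y\cap[\gamma,\gamma')$ contains a crowded set. Put
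$$S=\{\xi<\mathfrak b:\operatorname{cf}\xi=\omega\}.$$

**Lemma 2.3.** *For every limit ordinal $0<\alpha<\omega_1$ there are sets $C^\alpha_{\xi,\eta}\subseteq\alpha$, for $\xi\in S$ and $\eta<\mathfrak b$, such that:*

* (i) *$C^\alpha_{\xi,\eta}\cap\gamma$ is finite for every $\gamma<\alpha$.*
* (ii) *$C^\alpha_{\xi,\eta}\cap C^\alpha_{\xi',\eta'}$ is finite whenever $(\xi,\eta)\ne(\xi',\eta')$.*
* (iii) *If each $Y_n$, $n\in\omega$, is rich at $\alpha$, then there is $\xi\in S$ such that, for all sufficiently large $\eta$, the set $C^\alpha_{\xi,\eta}\cap Y_n$ is infinite for every $n$.*

*Proof.* Fix an injection $e:\alpha\to\omega$ and a sequence $0=\alpha_0<\alpha_1<\cdots$ cofinal in $\alpha$. Put $D_j=[\alpha_j,\alpha_{j+1})$ and
$$T_\xi=\bigcup_{j\in\omega}\{a\in D_j:e(a)\le f_\xi(j)\}\qquad(\xi<\mathfrak b).$$
Each $T_\xi\cap D_j$ is finite. For $\zeta\le\xi$ we have $T_\zeta\subseteq^*T_\xi$, that is, $T_\zeta\setminus T_\xi$ is finite.

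Call $Z\subseteq\alpha$ *wide* if $Z\cap D_j$ is infinite for infinitely many $j$. Suppose that $Z$ is wide and $\zeta<\mathfrak b$. Apply (U) to the function
$$j\mapsto\min e[(Z\cap D_j)\setminus T_\zeta],$$
defined for those $j$ with $Z\cap D_j$ infinite. This gives $\zeta'>\zeta$ such that $Z\cap(T_{\zeta'}\setminus T_\zeta)$ is infinite. Considering the ordinals closed under $\zeta\mapsto\zeta'$, we obtain:

> **(∗)** If $Z$ is wide, then there is a club of $\xi<\mathfrak b$ such that $Z\cap(T_\xi\setminus T_\zeta)$ is infinite for all $\zeta<\xi$.

**Definition of the sets.** Take maps $c_\rho:\alpha\to\omega^{<\omega}$ from Lemma 2.2. By Solovay's theorem [J, Chapter 8], the stationary set $S$ splits into $\mathfrak b$ stationary sets. So there is a map $r:S\to\mathfrak b$ such that $r^{-1}(\rho)$ is stationary for every $\rho<\mathfrak b$.

For each $\xi\in S$, fix an increasing sequence $(\xi_m)_{m\in\omega}$ cofinal in $\xi$. For $t\in\omega^{<\omega}$ and $\eta<\mathfrak b$, define
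$$R_{\xi,t}=\Big\{a\in T_\xi\setminus\bigcup_{m\le|t|}T_{\xi_m}:\ c_{r(\xi)}(a)=t\Big\},$$
$$C^\alpha_{\xi,\eta}=\bigcup_{m\in\omega}\big\{a\in R_{\xi,\,f_\eta\restriction m}:\ e(a)\le f_\eta(m)\big\}.\tag{1}$$
Each term of the union (1) is finite. For fixed $\xi$, the sets $R_{\xi,t}$ are pairwise disjoint.

**Proof of (i).** This follows from $C^\alpha_{\xi,\eta}\subseteq T_\xi$.

**Proof of (ii).** Suppose that $\xi=\xi'$ and $\eta\ne\eta'$. The functions $f_\eta$ and $f_{\eta'}$ have only finitely many common initial segments, so the intersection lies in finitely many terms of (1).

Suppose that $\xi'<\xi$, and choose $m$ with $\xi'\le\xi_m$. Then $C^\alpha_{\xi',\eta'}\subseteq T_{\xi'}\subseteq^*T_{\xi_m}$. Only the terms of (1) with index less than $m$ can meet $T_{\xi_m}$. So the intersection is again finite.

**Proof of (iii).** For all $n,j\in\omega$, choose a crowded set $P_{n,j}\subseteq Y_n\cap[\alpha_j,\alpha)$ that is bounded in $\alpha$. By Lemma 2.2 there is a single $\rho$ such that $c_\rho$ takes every value infinitely often on every $P_{n,j}$. Each $P_{n,j}$ is covered by finitely many $D_i$ with $i\ge j$. Hence all the sets
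$$Z_{n,t}=Y_n\cap c_\rho^{-1}(t)\qquad(n\in\omega,\ t\in\omega^{<\omega})$$
are wide.

Choose $\xi\in r^{-1}(\rho)$ in the intersection of the countably many clubs that (∗) gives for these sets. Since $\bigcup_{m\le|t|}T_{\xi_m}\subseteq^*T_{\xi_{|t|}}$, every set $Y_n\cap R_{\xi,t}$ is infinite. Put
$$g_n(t)=\min e[Y_n\cap R_{\xi,t}].$$

If $f_\eta(m)\ge g_n(f_\eta\restriction m)$, then the $m$-th term of (1) meets $Y_n$. The terms are pairwise disjoint. So if $C^\alpha_{\xi,\eta}\cap Y_n$ is finite, then $f_\eta$ belongs to one of the sets
$$W_{n,s}=\{f\in\omega^\omega:\ s\subseteq f\text{ and }f(m)<g_n(f\restriction m)\text{ for all }m\ge|s|\},\qquad s\in\omega^{<\omega}.$$
Each $W_{n,s}$ is the set of branches of a finitely branching tree, so it is pointwise bounded. The countable union $\bigcup_{n,s}W_{n,s}$ is therefore $\le^*$-bounded. By (U), $f_\eta$ lies outside this union for all sufficiently large $\eta$. ∎

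*Proof of Theorem 2.1.* Let $B$ be the set of triples $b=(\alpha,\xi,\eta)$ for which $C^\alpha_{\xi,\eta}$ is infinite. Put $C_b=C^\alpha_{\xi,\eta}$ and $k_b=f_\eta$. Then $|B|\le\mathfrak b$. Property 1 follows from (i) for triples with different $\alpha$, and from (ii) for triples with the same $\alpha$.

Every uncountable set of reals contains a countable crowded set: take a countable dense subset of the set of those of its points that are condensation points. So if $Y\subseteq\omega_1$ is uncountable and $\gamma<\omega_1$, there is $\gamma'<\omega_1$ such that $Y\cap[\gamma,\gamma')$ contains a crowded set. It follows that $Y$ is rich at club many $\alpha$.

Given $(Y_n)$ and $g$, choose $\alpha$ at which all the $Y_n$ are rich, and take $\xi$ from (iii). By (iii) and (U), for all sufficiently large $\eta$ the triple $(\alpha,\xi,\eta)$ belongs to $B$ and satisfies property 2. This also shows that $|B|=\mathfrak b$. ∎

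## 3. The spaces

Fix $B$, $C_b$ and $k_b$ as in Theorem 2.1. For a locally compact space $X$, let $X^+=X\cup\{\infty\}$ denote its one-point compactification.

Let $\Psi$ be the disjoint union of $\omega_1$ and $B$, with the following topology. The points of $\omega_1$ are isolated. The basic neighbourhoods of $b\in B$ are the sets $\{b\}\cup C$ with $C$ cofinite in $C_b$. This space is Hausdorff, locally compact and scattered, and $B$ is closed and discrete in it. The weight of a compact space is at most its cardinality, so $w(\Psi^+)\le\mathfrak b$.

The next lemma is needed only for separability. For all the other assertions of Theorem A one can take $X=\Psi$.

**Lemma 3.1.** *$\Psi$ is a closed subspace of a separable, locally compact, scattered space $X$ of cardinality $\mathfrak b$.*

*Proof.* It suffices to find a continuous surjection $p:\omega^*\to\Psi^+$, where $\omega^*=\beta\omega\setminus\omega$. Collapsing the fibres of $p$ in $\beta\omega$ then gives a compactification of $\omega$ with remainder $\Psi^+$. Removing $\infty$ gives $X$.

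If $\mathfrak b=\aleph_1$, then $p$ exists by Parovičenko's theorem [P] that every nonempty compact space of weight at most $\aleph_1$ is a continuous image of $\omega^*$.

Assume $\mathfrak b>\aleph_1$. We use a standard separation fact. Suppose that $A_n\subseteq\omega$ for $n\in\omega$, and that $\mathcal Q$ is a family of fewer than $\mathfrak b$ subsets of $\omega$, each having finite intersection with every $A_n$. Then some $P\subseteq\omega$ almost contains every $A_n$ and has finite intersection with every $Q\in\mathcal Q$. Indeed, take $P=\bigcup_n(A_n\setminus g(n))$, where $g$ eventually dominates all the functions $n\mapsto\min\{l:A_n\cap Q\subseteq l\}$.

Choose pairwise almost disjoint infinite sets $P_a\subseteq\omega$, for $a\in\omega_1$. Well-order $B$ in type $\mathfrak b$. By the separation fact, we can recursively choose $P_b\subseteq\omega$ so that:

* $P_a\subseteq^*P_b$ for $a\in C_b$;
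* $P_a\cap P_b$ is finite for $a\in\omega_1\setminus C_b$;
* $P_b$ has finite intersection with $P_{b'}\setminus\bigcup_{a\in C_b\cap C_{b'}}P_a$ for every $b'<b$.

For $u\in\Psi$, let $U_u$ be the clopen subset of $\omega^*$ determined by $P_u$, and put $U=\bigcup_{a\in\omega_1}U_a$. For distinct $b,b'\in B$, the set $C_b\cap C_{b'}$ is finite, so $U_b\cap U_{b'}\subseteq U$.

Let $p$ take the value $a$ on $U_a$, the value $b$ on $U_b\setminus U$, and the value $\infty$ elsewhere. Then
$$p^{-1}(\{a\})=U_a,\qquad p^{-1}(C_b\cup\{b\})=U_b.$$
The sets $\{a\}$, the sets $C_b\cup\{b\}$ and their complements form a subbase of $\Psi^+$, so $p$ is continuous. Its range is compact and contains the dense set $\omega_1$, so $p$ is onto. ∎

**Lemma 3.2.** *If $X$ is locally compact and scattered, and $M$ is a nonempty compact metrizable space, then $(X\times M)^+$ is RN.*

*Proof.* Let $d_M\le1$ be a compatible metric on $M$. Define a metric $d$ on $(X\times M)^+$ by
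$$d\big((u,y),(u,y')\big)=d_M(y,y'),$$
and by $d=1$ on all other pairs of distinct points.

Let $q:X^+\times M\to(X\times M)^+$ be the continuous surjection that collapses $\{\infty\}\times M$ to $\infty$. For $0\le t<1$, the set $\{d\le t\}$ is the image of the compact set $X^+\times\{d_M\le t\}$ under the continuous map
$$(u,y,y')\mapsto\big(q(u,y),q(u,y')\big).$$
Hence it is closed, and $d$ is lower semicontinuous.

Let $A\subseteq(X\times M)^+$ be nonempty. We may assume that $A\ne\{\infty\}$. The projection of $A\setminus\{\infty\}$ to $X$ has a point $u$ that is isolated in it by some open set $U\subseteq X$. Choose $(u,y)\in A$ and an open neighbourhood $V$ of $y$ of $d_M$-diameter less than $\varepsilon$. Then $A\cap(U\times V)$ is a nonempty subset of $\{u\}\times V$, so its $d$-diameter is less than $\varepsilon$. Thus $d$ fragments the space. ∎

### Definition of $K$

Let $\mathbb T=\mathbb R/\mathbb Z$ and $G=2^\omega\times\mathbb T$. Let $\mu$ be the product of the fair coin-tossing measure on $2^\omega$ and Lebesgue measure on $\mathbb T$. For $b\in B$, define
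$$\varphi_b(x)=\sum_{n\ge1}2^{-n}\,x(k_b(n))\pmod 1,\qquad h_b(x,r)=(x,\ r+\varphi_b(x)).$$
The map $\varphi_b:2^\omega\to\mathbb T$ is continuous. So $h_b$ is a homeomorphism of $G$, and it preserves $\mu$ by Fubini's theorem.

Take $X$ from Lemma 3.1 and put
$$H=(X\times G)^+,\qquad F=(B\times G)\cup\{\infty\}.$$
Since $B$ is closed and discrete in $X$, the set $F$ is closed in $H$ and is the one-point compactification of a topological sum of copies of $G$. Therefore
$$h(b,y)=(b,h_b(y)),\qquad h(\infty)=\infty$$
defines a homeomorphism $h$ of $F$.

**Let $K$ be the quotient of $H\times\{0,1\}$ obtained by identifying $(z,1)$ with $(h(z),0)$ for every $z\in F$.**

The equivalence relation is closed, so $K$ is compact Hausdorff. The natural maps $j_0,j_1:H\to K$ are continuous and injective, hence embeddings. They satisfy $K=j_0[H]\cup j_1[H]$ and
$$j_1(b,y)=j_0(b,h_b(y))\qquad(b\in B,\ y\in G).\tag{2}$$

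*Proof of Theorem A, except for part 3.* The spaces $H$ and
$$L=(X\times2^\omega)^+\times\{0,1\}$$
are RN by Lemma 3.2. The space $L$ is zero-dimensional, because the locally compact scattered space $X$ has a base of compact open sets. It is separable because $X$ is.

A continuous surjection $2^\omega\to G$ induces a proper surjection $X\times2^\omega\to X\times G$, which extends to the one-point compactifications. So we have continuous surjections
$$X^+\times2^\omega\times\{0,1\}\longrightarrow L\longrightarrow H\times\{0,1\}\longrightarrow K.$$
In particular, $H$ and $K$ are separable.

We have $w(X^+)\le|X^+|=\mathfrak b$, and continuous surjections between compact spaces do not raise weight. So $L$, $H$ and $K$ have weight at most $\mathfrak b$. Each contains a copy of the discrete space $B$, so each has weight exactly $\mathfrak b$. ∎

## 4. The space $K$ is not weakly Radon–Nikodým

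Suppose that $K$ is a weak\* compact subset of $E^*$, where the Banach space $E$ contains no copy of $\ell_1$. The unit ball of $E$ gives a uniformly bounded family $\mathcal F\subseteq C(K)$ that separates the points of $K$. By Rosenthal's theorem [R], every bounded sequence in $E$ has a weakly Cauchy subsequence. Hence every sequence in $\mathcal F$ has a pointwise convergent subsequence. We shall find two points that $\mathcal F$ does not separate.

For $v\in\mathcal F$, $i\in\{0,1\}$ and $u\in X$, define $v_{i,u}\in C(G)$ by
$$v_{i,u}(y)=v(j_i(u,y)).$$
For $x\in2^\omega$, let $x^{(k)}$ be $x$ with its $k$-th coordinate flipped. Put $\tau_k(x,r)=(x^{(k)},r)$. This is a $\mu$-preserving homeomorphism of $G$. Write $\|\cdot\|_1$ for the norm of $L^1(\mu)$.

**Step 1: a uniform estimate in each fibre.** We claim that for all $a\in\omega_1$ and $i\in\{0,1\}$,
$$\lim_{k\to\infty}\ \sup_{v\in\mathcal F}\|v_{i,a}\circ\tau_k-v_{i,a}\|_1=0.\tag{3}$$
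By dominated convergence, every sequence in $\{v_{i,a}:v\in\mathcal F\}$ has a subsequence that converges in $L^1(\mu)$. So this set is totally bounded. Given $\varepsilon>0$, choose a finite $\varepsilon$-net inside it.

Each member $w$ of the net is uniformly continuous on $G$, so $\|w\circ\tau_k-w\|_1\to0$. Composition with $\tau_k$ is an isometry of $L^1(\mu)$. Hence the supremum in (3) is at most $3\varepsilon$ for all large $k$. This proves (3).

For $a\in\omega_1$ and $n\in\omega$, we can therefore choose $N(a,n)\in\omega$ such that
$$\|v_{i,a}\circ\tau_k-v_{i,a}\|_1\le4^{-n}\qquad\text{for all }k\ge N(a,n),\ v\in\mathcal F,\ i\in\{0,1\}.\tag{4}$$

**Step 2: passing to a limit fibre.** For each $n$, choose $g(n)$ such that
$$Y_n=\{a\in\omega_1:N(a,n)=g(n)\}$$
is uncountable. By Theorem 2.1 there is $b\in B$ such that every $C_b\cap Y_n$ is infinite and the set
$$J=\{n\ge1:k_b(n)>g(n)\}$$
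is infinite.

Let $n\in J$. A sequence $(a_l)$ of distinct points of $C_b\cap Y_n$ converges to $b$ in $X$. So $v_{i,a_l}\to v_{i,b}$ pointwise and boundedly. By (4) and dominated convergence,
$$\|v_{i,b}\circ\tau_{k_b(n)}-v_{i,b}\|_1\le4^{-n}\qquad\text{for all }n\in J,\ v\in\mathcal F,\ i\in\{0,1\}.\tag{5}$$

**Step 3: the commutator.** Fix $v\in\mathcal F$ and put $w=v_{0,b}$. By (2), $v_{1,b}=w\circ h_b$. For a $\mu$-preserving homeomorphism $\sigma$ of $G$, let
$$\lambda(\sigma)=\|w\circ\sigma-w\|_1 .$$
The triangle inequality and the invariance of $\mu$ give $\lambda(\sigma\sigma')\le\lambda(\sigma)+\lambda(\sigma')$.

Let $n\in J$ and $k=k_b(n)$. The cases $i=0$ and $i=1$ of (5) say that
$$\lambda(\tau_k)\le4^{-n},\qquad \lambda(h_b\tau_kh_b^{-1})=\|w\circ h_b\circ\tau_k-w\circ h_b\|_1\le4^{-n}.$$
So the map $\sigma_n=\tau_kh_b\tau_kh_b^{-1}$ satisfies $\lambda(\sigma_n)\le2\cdot4^{-n}$.

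Since $k_b$ is injective, $\varphi_b(x^{(k)})-\varphi_b(x)=(-1)^{x(k)}2^{-n}$. Therefore
$$\sigma_n(x,r)=\big(x,\ r+(-1)^{x(k)}2^{-n}\big).$$
In $\mathbb T$ we have $\frac12=-\frac12$. Hence the $2^{n-1}$-th power of $\sigma_n$ is the half-turn
$$\theta(x,r)=\big(x,\ r+\tfrac12\big),$$
which does not depend on $n$. It follows that
$$\lambda(\theta)\le2^{n-1}\cdot2\cdot4^{-n}=2^{-n}\qquad\text{for every }n\in J.$$

As $J$ is infinite, $\lambda(\theta)=0$. The function $w$ is continuous and $\mu$ has full support, so $w\circ\theta=w$ everywhere.

The point $b$ was chosen independently of $v$. Thus, for any $y\in G$, no member of $\mathcal F$ separates the distinct points $j_0(b,y)$ and $j_0(b,\theta(y))$. This contradiction completes the proof of Theorem A. ∎

## 5. Consequences

*Proof of Corollary B.* Assume (a). Let $A_\kappa$ be the one-point compactification of a discrete space of size $\kappa$. It has weight $\kappa$, and it is RN by Lemma 3.2. The topological sum $K\sqcup A_\kappa$ has weight $\kappa$ and is not WRN. It is a continuous image of the RN space $L\sqcup A_\kappa$, which also has weight $\kappa$. It is also the union of the closed RN subspaces $j_0[H]$ and $j_1[H]\sqcup A_\kappa$. So (c) and (d) hold.

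Clearly (c) implies (b). Also (d) implies (b), since a union of two closed subspaces is a continuous image of their topological sum.

Finally, assume (b). The non-RN image has weight at most $\kappa$. By Avilés' theorem [A], its weight is at least $\mathfrak b$. So (a) holds. ∎

Avilés and Koszmider [AK] also asked for an RN compact space whose closed convex hull is not RN. The following short argument produces one from any counterexample to the continuous image problem. With Theorem A it gives one of weight $\mathfrak b$.

**Corollary C (ZFC).** *There is a weak\* compact subset $Z$ of a dual Banach space such that $Z$ is a separable zero-dimensional RN compact space of weight $\mathfrak b$, but its weak\* closed convex hull is not WRN.*

*Proof.* Let $\pi:L\to K$ be the surjection from Section 3. Writing $\delta$ for Dirac measures, put
$$Z=\{(\delta_{\pi(z)},\,\epsilon\,\delta_z):z\in L,\ \epsilon=\pm1\}\subseteq\big(C(K)\oplus C(L)\big)^*.$$
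In the weak\* topology, $Z$ is homeomorphic to the topological sum of two copies of $L$. Taking midpoints shows that its convex hull contains $\{(\delta_y,0):y\in K\}$, which is homeomorphic to $K$. Closed subspaces of WRN compacta are WRN, so the closed convex hull of $Z$ is not WRN. ∎
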